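# Nonlinear stability of two-dimensional compressible current-vortex sheets under an almost everywhere sharp condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove local existence and uniqueness of current-vortex sheets in two-dimensional nonisentropic ideal compressible MHD throughout the spectrally stable region, apart from a null set of degenerate states. This includes supersonic sheets, and subsonic sheets that violate the condition of Morando, Secchi, Trebeschi and Yuan. Conversely, spectrally unstable planar sheets are not nonlinearly stable.

## 1. Introduction

In $\Omega^\pm(t)=\{\pm(x_1-\varphi(t,x_2))>0\}$ we consider $U=(\rho,S,u,H)$ satisfying
$$
\begin{gathered}
D_t\rho+\rho\operatorname{div}u=0,\qquad D_tS=0,\qquad \rho D_tu+\nabla q=H\cdot\nabla H,\\
D_tH=H\cdot\nabla u-H\operatorname{div}u,\qquad \operatorname{div}H=0 .
\end{gathered}\tag{1}
$$
Here $D_t=\partial_t+u\cdot\nabla$ and $q=p(\rho,S)+|H|^2/2$, where $p$ is smooth and $c^2=p_\rho>0$. With $\nu=(1,-\partial_2\varphi)$, the interface conditions are
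$$
\partial_t\varphi=u^\pm\cdot\nu,\qquad H^\pm\cdot\nu=0,\qquad q^+=q^-. \tag{2}
$$
Regularity is always understood separately on each side, up to the interface.

Equations (1) and $\partial_t\varphi=u^+\cdot\nu$ determine the time derivatives of a solution at $t=0$. We call $C^\ell$ data *admissible* if $\inf\rho_0^\pm>0$, $\operatorname{div}H_0^\pm=0$, $H_0^\pm\cdot\nu=0$, and the time derivatives of order less than $\ell$ of the jumps $[u\cdot\nu]$ and $[q]$ vanish at $t=0$.

A *planar sheet* $\bar U$ is a piecewise constant solution with $\varphi=0$, densities $\rho_\pm$, velocities $(0,u_\pm)$ and fields $(0,H_\pm)$. **We assume $H_\pm\ne0$ throughout.** Freezing data at an interface point, rotating, and subtracting the normal velocity gives the *frozen sheet* at that point. On each side put
$$
a=\frac{|H|}{\sqrt\rho},\qquad \kappa=\frac{ac}{\sqrt{a^2+c^2}},\qquad \zeta=\rho\sqrt{a^2+c^2}.
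$$

### Previous results

Morando, Secchi, Trebeschi and Yuan [1] proved nonlinear local existence under the condition
$$
|[u]|<\kappa_++\kappa_- . \tag{3}
$$
They adapted the dissipative symmetrizer used in three dimensions by Trakhinin [2] and Chen–Wang [3]. Zhang [4] obtained estimates uniform in the Mach number and the surface tension. In two dimensions his zero-surface-tension result again assumes (3).

Wang and Yu [5] treated the *linear, constant coefficient*, isentropic problem with the same $\rho,a,c$ on both sides and $a<c$. They found the larger stability region
$$
\Big|\frac{[u]^2}{4}-c^2\Big|>c^2\sqrt{\frac{c^2-a^2}{c^2+a^2}}. \tag{4}
$$
The authors of [1] observe that (3) is the limit of their method. They expect that it is not necessary and that a supersonic stability region exists for general states. To my knowledge, no nonlinear existence theorem in smooth or Sobolev classes was known beyond (3) for nonzero fields without surface tension.

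### New results

For $\operatorname{Im}w>0$ let $r_b(w)=\sqrt{b^2-w^2}$ be the root with positive real part, extended continuously to real $w$. On each side, with $w=s-u_\pm$, define
$$
Z_\pm(s)=\zeta\,\frac{r_a(w)r_\kappa(w)}{r_c(w)},\qquad A_\pm=\zeta^2(a^2-w^2)(\kappa^2-w^2),\qquad B_\pm=c^2-w^2 .
$$
Thus $Z_\pm^2=A_\pm/B_\pm$. The classical dispersion relation for the phase speed $s$ is $F(s)=0$, where $F=Z_++Z_-$. Let
$$
I=\{s\in\mathbb R:\ \min_\pm(u_\pm+\kappa_\pm)\le s\le\max_\pm(u_\pm-\kappa_\pm)\}.
$$
This interval is empty exactly when (3) holds. Let $\mathcal S$ be the set of planar sheets such that:

- **(S1)** $F$ has no zero with $\operatorname{Im}s>0$.
- **(S2)** Every real zero of $F$ at which $A_+A_-B_+B_-\neq0$ is simple.
- **(S3)** $A_+B_-$ and $A_-B_+$ have no common zero in $I$.

Condition (S1) is spectral stability. The other two are nondegeneracy conditions.

**Theorem 1.** There are an integer $k_0\ge4$ and increasing integers $\ell(k)$, $k\ge k_0$, with the following property. Every compact $\mathcal K\subset\mathcal S$ has a neighbourhood $\mathcal N$ such that, for all admissible data $(U_0^\pm,\varphi_0)\in C_b^{\ell(k)}$ whose frozen sheets lie in $\mathcal N$:

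(a) Problem (1)–(2) has a $C^k_b$ solution on some interval $[0,T]$, unique in $C_b^{k_0}$. The time $T>0$ depends only on $\mathcal K$, $\inf\rho_0^\pm$ and the $C_b^{\ell(k_0)}$ norm of the data. In particular, $C_b^\infty$ data give $C_b^\infty$ solutions.

(b) If $\bar U\in\mathcal K$ and $(U_0^\pm-\bar U^\pm,\varphi_0)\in H^{\ell(k)+2}$, then $(U^\pm-\bar U^\pm,\varphi)\in H^k$ in space-time, with $T$ now depending also on $\bar U$.

No smallness of the data is assumed.

Call a planar sheet *nonlinearly stable* if there are $\ell,T,C$ such that all admissible $C_b^\infty$ data sufficiently close to it in $C_b^\ell$ have a solution on $[0,T]$ with
$$
\|(U-\bar U,\varphi)\|_{C_b^4}\le C\|(U_0-\bar U,\varphi_0)\|_{C_b^\ell}.
$$

**Theorem 2.** Every sheet in $\mathcal S$ is nonlinearly stable, and no sheet violating (S1) is. For fixed $\rho_\pm,S_\pm,H_\pm$ with $a_\pm\ne c_\pm$, conditions (S2) and (S3) hold for all but finitely many values of $[u]$. Hence, outside a null set of planar sheets, nonlinear stability is equivalent to spectral stability.

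The next result exhibits explicit parts of $\mathcal S$. Put $a_\pm^*=a_\pm$ if $a_\pm<c_\pm$, and $a_\pm^*=\infty$ otherwise.

**Proposition 3.** Condition (3) implies $\bar U\in\mathcal S$. If $a_\pm\neq c_\pm$ and
$$
|[u]|\notin\{\kappa_++\kappa_-,\ \kappa_++a_-,\ a_++\kappa_-,\ a_++a_-,\ c_++c_-\}, \tag{5}
$$
then each of the following also implies $\bar U\in\mathcal S$:

1. $|[u]|\le\min(a_+^*+\kappa_-,\ a_-^*+\kappa_+)$.
2. $|[u]|\ge6\max(a_+,a_-,c_+,c_-)\max(\zeta_+/\zeta_-,\zeta_-/\zeta_+)$.
3. The two sides have the same $\rho,a,c$, with $a<c$, and (4) holds.

The bound in item 1 is always strictly larger than that in (3). If $a_\pm>c_\pm$, it allows every velocity jump satisfying (5). Item 2 gives the supersonic region expected in [1], and item 3 gives the nonlinear counterpart of [5].

**Scope.** The improvement concerns the stability condition. Our loss of derivatives is not optimized and is larger than in [1, 4], and [1] allows one of the two fields to vanish. The degenerate states, including equality in (3), remain open.

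**Method.** We use the magnetic flux as normal coordinate and a particle label as unknown. This removes all constraints and yields a transmission problem with only two normal derivatives in it. Its linearization has poles, glancing points and neutral roots. We treat the first two by multiplier identities, in the spirit of Kreiss [6]. At the roots we use triangularization (compare [8]) and the idea of Coulombel–Secchi [7] of transporting weights along rays. A Nash–Moser iteration with purely tangential smoothing concludes.

## 2. The stability region

*Proof of Proposition 3.* If $a_\pm\ne c_\pm$, a common zero in (S3) has $A_+=A_-=0$ or $B_+=B_-=0$. Points of $I$ lie between $u_-$ and $u_+$, so (5) implies (S3). Under (3), condition (S3) is vacuous and the inequality in item 1 holds. It remains to check (S1) and (S2).

*Item 1.* This part does not use $a_\pm\neq c_\pm$. Define $\arg Z=\arg r_a+\arg r_\kappa-\arg r_c$. For real $w$, away from branch points, $\arg Z$ has the following properties:

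- it is zero for $|w|<\kappa$, and $w\arg Z\le0$ everywhere;
- its modulus is $\pi$ if $a<|w|<c$, and at most $\pi/2$ otherwise.

So the bounded harmonic function $\arg Z_+-\arg Z_-$ can have a boundary value outside $[-\pi,\pi]$ only if $|[u]|>a_\pm^*+\kappa_\mp$ for one choice of sign. This is excluded. Its boundary values vanish for large $|s|$, so its modulus is less than $\pi$ in the upper half-plane. This gives (S1). At a zero as in (S2) it equals $\pm\pi$, and Hopf's lemma gives $(Z_+/Z_-)'\ne0$. This gives (S2).

For the other items it suffices to show that the polynomial
$$
\mathcal P=A_+B_--A_-B_+=B_+B_-(Z_+-Z_-)F,
$$
of degree at most six, has only simple real zeros.

*Item 2.* Let $M=\max(a_\pm,c_\pm)$. Then $|Z|<3\zeta M$ for $w\in\{0,\pm2M\}$. For real $|w|\ge2M$ we have $Z^2<0$ and $|Z|\ge\frac34\zeta|w|$. Therefore $Z_+^2-Z_-^2$ is positive at $u_+$ and $u_+\pm2M$, and negative at $u_-$ and $u_-\pm2M$. On each triple, $B_+B_-$ has signs $+,-,+$. So $\mathcal P$ alternates in sign at six consecutive points, and all its zeros are real and simple.

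*Item 3.* We may take $u_\pm=\pm u\ne0$. Then
$$
\mathcal P=4\zeta^2us\Big(s^4-2(u^2+c^2)s^2+(u^2-c^2)^2-c^4\frac{c^2-a^2}{c^2+a^2}\Big),
$$
which has five distinct real zeros under (4). ∎

Suppose $a_\pm\ne c_\pm$. The discriminant of $\mathcal P$, taken at its generic degree, is a polynomial in $[u]$. It is nonzero for large $[u]$ by the proof of item 2. Together with (5), this proves the finiteness assertion of Theorem 2. The null set assertion follows by Fubini's theorem.

## 3. Flux coordinates

Consider a solution close to a planar sheet. At $t=0$ define the flux function $x$ by $H=H_\pm(-\partial_2x,\partial_1x)$, with $x=0$ on the interface, and transport it by the flow. Use $(t,x,y)$ as coordinates, where $y=x_2$, and write $x_1=\Phi(t,x,y)$. Derivatives in $(t,y)$ are called *tangential*.

Define $Y$ at $t=0$ by $Y_y=\rho\Phi_x/\rho_\pm$ and $Y|_{y=0}=0$, and transport it too. The equations for $\rho,S,H$ are ODEs along particle paths. With $J=\Phi_x$ and $\mathbf t=(\Phi_y,1)$, they integrate to
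$$
u=(\Phi_t,0)-\frac{Y_t}{Y_y}\mathbf t,\qquad H=\frac{H_\pm}{J}\mathbf t,\qquad \rho=\frac{\rho_\pm Y_y}{J},\qquad S=S_0(x,Y). \tag{6}
$$
Conversely, (6) with $J=\Phi_x$ implies all of (1) except the momentum equation. It also makes the curves $x=\text{const}$ material field lines.

Insert (6) in $q=p+|H|^2/2$. Since $\partial q/\partial J=-\rho(a^2+c^2)/J\neq0$, we can solve for $J$ as a smooth function of $(q,\Phi_y,Y_y,S)$. From now on $J$ denotes this function, also in (6). Put
$$
D=\partial_t+u_2\partial_y,\qquad \nu=(1,-\Phi_y),\qquad g=1+\Phi_y^2,\qquad \mathbf m=\rho Du-H_2\partial_yH.
$$
Then (1)–(2) is equivalent to the following system for $X=(\Phi,q,Y)$, with $\Phi$ and $q$ continuous across $x=0$:
$$
\mathcal E(X):=\Big(q_x-\frac{J\Phi_y}{g}q_y+\frac Jg\,\nu\cdot\mathbf m,\quad \Phi_x-J,\quad J(q_y+\mathbf t\cdot\mathbf m)\Big)=0. \tag{7}
$$
The planar sheet is $\bar X=(x,\bar q,y-u_\pm t)$.

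We linearize at any $X$ near $\bar X$, not necessarily a solution. For a variation $(\phi,\pi,\dot Y)$ set
$$
\psi=\frac{\Phi_y\phi}{g}-\frac{\dot Y}{Y_y},\qquad \mathbf d=\frac{\phi}{g}\nu+\psi\mathbf t,\qquad \vartheta=\frac{\dot J}{J}+\partial_yd_2 .
$$
The vector $\mathbf d$ is the Lagrangian displacement, as in [9]. Modulo undifferentiated $\phi$ and $\psi$, (6) gives
$$
\dot u\equiv D\mathbf d,\quad \dot\rho\equiv-\rho\vartheta,\quad \dot S\equiv0,\quad \dot H\equiv H_2\partial_y\mathbf d-\vartheta H,\quad \pi\equiv-\rho(a^2+c^2)\vartheta+\rho a^2\psi_y .
$$
Hence $\nu\cdot\dot H\equiv H_2\phi_y$ and $H\cdot\dot H\equiv\rho\kappa^2\psi_y+a^2\pi/(a^2+c^2)$. In terms of $w=(\phi,\pi,\psi)$, the linearized operator is therefore
$$
Lw=\big(N\pi+P\phi,\quad N\phi+e\pi+K\psi,\quad Q\psi+K\pi\big)+L_0w, \tag{8}
$$
where
$$
\begin{gathered}
N=\partial_x-\frac{J\Phi_y}{g}\partial_y,\qquad e=\frac{J}{\rho(a^2+c^2)},\qquad K=\frac{Jc^2}{a^2+c^2}\partial_y,\\
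P=\frac{J\rho}{g}\Big(D^2-\frac{a^2}{g}\partial_y^2\Big),\qquad Q=J\rho\,(gD^2-\kappa^2\partial_y^2).
\end{gathered}
$$
The operator $L_0$ is tangential. Its first and third rows have order one in $\phi,\psi$ and order zero in $\pi$. Its second row is a linear combination of $\phi$ and $\psi$.

More generally, an operator is *of type* (8) if $N-\partial_x$ and $K$ are real tangential vector fields, $P$ and $Q$ are real second order tangential operators, $e$ is real, and $L_0$ is as just described. Let $\bar L$ be the planar operator. Let $[L]_m$ be the largest supremum norm on $x\neq0$ of $\partial_x^j\partial_{t,y}^\alpha$ applied to a coefficient of $L-\bar L$, for $j\le2$ and $|\alpha|\le m$. Unless stated otherwise, all $[L]_m$ are finite.

In Sections 4 and 5 we fix $\bar U\in\mathcal S$.

## 4. The basic estimate

Let $\xi=(\tau,\eta,\gamma)$ with $\gamma\ge1$, and $\lambda=|\xi|$. We give $\partial_t+\gamma$ and $\partial_y$ the symbols $-i(\tau+i\gamma)$ and $i\eta$. Let $\Sigma^j$ be the class of symbols with
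$$|\partial_{t,y}^\alpha\partial_{\tau,\eta}^\beta b|\le C_{\alpha\beta}\lambda^{j-|\beta|}$$
uniformly in $x$ and $\gamma$. Write $T_b$ for the tangential operator with left symbol $b$, and $\Lambda=T_\lambda$. The notation $\Psi^j$ stands for any operator with symbol in $\Sigma^j$.

We use the standard calculus with a parameter [10, 11]: Sobolev continuity, the expansions of products and adjoints, and the sharp Gårding inequality. The last states that $\operatorname{Re}T_b\ge-C$ on $L^2$ if $b\in\Sigma^1$ and $\operatorname{Re}b\ge0$. The constants are uniform in $\gamma$ and involve finitely many seminorms.

Put $\|h\|_j=\|\Lambda^jh\|_{L^2}$, and let $|h|_j$ be the corresponding norm of the trace at $x=0$. We omit $j=0$. The inner products are $\langle\cdot,\cdot\rangle$ and $(\cdot,\cdot)$ respectively.

Multiply $w$ by $e^{-\gamma t}$, set $W=(v,\pi,z)=(\Lambda\phi,\pi,\Lambda\psi)$, and apply $\Lambda$ to the second row. Then (8) becomes
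$$
\mathbb LW=\big(N\pi+T_{\lambda\mathsf p}v,\quad Nv+T_{\lambda e}\pi+T_{i\lambda\mathsf k}z,\quad T_{\lambda\mathsf q}z+T_{i\lambda\mathsf k}\pi\big)+T_{\mathsf B}W. \tag{9}
$$
Here $N=\partial_x+T_{i\lambda\mathsf n}$, and $\lambda^2\mathsf p$, $\lambda^2\mathsf q$, $i\lambda\mathsf k$ are the principal symbols of $P,Q,K$. The symbols $\mathsf p,\mathsf q,\mathsf k,\mathsf n$ are homogeneous of degree zero, smooth up to $\gamma=0$, and **real at $\gamma=0$**. Write $W'=(v,\pi)$.

**Proposition 4.** There are an absolute integer $n_0$ and $\epsilon=\epsilon(\bar U)>0$ with the following property. Let $L$ be of type (8), with $[L]_{n_0}\le\epsilon$ and $L=\bar L$ for $|x|\ge2$. In (9), allow any $\mathsf B$ with $\mathsf B,\partial_x\mathsf B\in\Sigma^0$ on each side. Then
$$
\gamma^2\|W\|\le C_*\|\mathbb LW\|_1\qquad(\gamma\ge\gamma_*) \tag{10}
$$
for all $W\in L^2(\mathbb R_x;H^3)$ with $W'\in H^1(\mathbb R_x;H^2)$. The constants $C_*,\gamma_*$ depend only on $\bar U$ and a fixed number of seminorms of $\mathsf B$ and $\partial_x\mathsf B$.

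The condition on $W'$ contains the transmission conditions.

*Proof.* Fix a point $\xi_0$ of the closed hemisphere $\{|\xi|=1,\gamma\ge0\}$. Until Step 6, assume that the tangential Fourier transform of $W$ is supported in the cone $\mathcal V_\delta$ of aperture $\delta$ about $\xi_0$. We choose first $\delta$, then $\epsilon\le\delta$, then $\gamma_*$. Put
$$
\mathcal F=\mathbb LW,\qquad \mathcal R=\|W\|^2+\|W\|\|\mathcal F\|+\gamma^{-1}\|\mathcal F\|^2 .
$$
Constants $C,c_0>0$ depend only on $\bar U$ and $\xi_0$. Constants in $O(\cdot)$ may also depend on $\delta$ and $\mathsf B$, but not on $\gamma$ or $W$.

Symbols defined only near $\xi_0$ are extended using cutoffs independent of $\delta$. A subscript $0$ denotes the planar value at $\xi_0$. If $b$ is a degree zero symbol depending smoothly on the coefficients, then $\|(T_b-b_0)W\|\le C\delta\|W\|$, and likewise for traces.

In Steps 1–3 we work on $x>0$. The substitution $(x,v)\mapsto(-x,-v)$ gives the corresponding statements on $x<0$. For $b$ as above and $h_1,h_2\in\{v,\pi\}$, integration by parts gives
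$$
\big|\langle T_bNh_1,h_2\rangle+\langle T_bh_1,Nh_2\rangle+(T_bh_1,h_2)\big|\le C\epsilon\gamma\|W\|^2+O(\mathcal R). \tag{11}
$$

**Step 1: energy.** Choose $s_*$ with $|s_*-u|<\kappa$, where $u$ is the planar velocity on this side. Let $\mathsf x$ be the Fourier multiplier $(\gamma-i(\tau-s_*\eta))/\lambda$, times any fixed positive multiplier of degree zero. Consider
$$
\operatorname{Re}\big(\langle\mathcal F_1,\mathsf xv\rangle+\langle\mathsf x\mathcal F_2,\pi\rangle+\langle\mathcal F_3,\mathsf xz\rangle\big).
$$
The terms containing $N$ are given by (11). Up to $O(\mathcal R)$, the remaining terms are the quadratic form with Hermitian symbol
$$
\lambda\Big(\operatorname{Re}(\mathsf p\bar{\mathsf x})|v|^2+e\operatorname{Re}\mathsf x\,|\pi|^2+\operatorname{Re}(\mathsf q\bar{\mathsf x})|z|^2-2\operatorname{Im}\mathsf k\operatorname{Re}(\mathsf xz\bar\pi)\Big).
$$
This vanishes at $\gamma=0$, so it equals $\gamma\mathcal H$ with $\mathcal H\in\Sigma^0$.

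Put $\sigma=\tau+i\gamma-u\eta$ and $\mathsf b=e\mathsf q+\mathsf k^2$. The planar symbols are
$$
\lambda^2\mathsf p=\rho(a^2\eta^2-\sigma^2),\quad \lambda^2\mathsf q=\rho(\kappa^2\eta^2-\sigma^2),\quad \lambda\mathsf k=\frac{c^2\eta}{a^2+c^2},\quad \lambda^2\mathsf b=\frac{c^2\eta^2-\sigma^2}{a^2+c^2}.
$$
For $b\in\{a,\kappa\}$ we have
$$
\operatorname{Re}\big[(b^2\eta^2-\sigma^2)(\gamma+i(\tau-s_*\eta))\big]=\gamma\big[(b^2-(s_*-u)^2)\eta^2+\gamma^2+(\tau-s_*\eta)^2\big].
$$
So the planar $\mathcal H$ is positive definite. The actual $\mathcal H$ differs from it by an operator of norm at most $C\epsilon$. Hence
$$
c_0\gamma\|W\|^2\le\operatorname{Re}(\mathsf xv,\pi)+O(\mathcal R)\le C|W'|^2+O(\mathcal R). \tag{12}
$$

**Step 2: a regular side.** Call a side *regular* at $\xi_0$ if $\mathsf p_0\mathsf q_0\mathsf b_0\ne0$, and *singular* otherwise. Both sides are regular if $\gamma>0$ or $\eta=0$ at $\xi_0$. On a regular side put
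$$
\mathsf m=\sqrt{\mathsf p\mathsf b/\mathsf q},\qquad \mathsf Z=\mathsf p/\mathsf m.
$$
The planar system has solutions proportional to $e^{-\lambda\mathsf mx}$. For these, the calculation in Step 1 is the exact identity
$$2\operatorname{Re}(\lambda\mathsf m)\operatorname{Re}(\mathsf xv\bar\pi)=\gamma\mathcal H(W).$$
We can thus choose the planar branch with $\operatorname{Re}\lambda\mathsf m\ge c_0\gamma$. For this branch,
$$
\lambda\mathsf Z=\eta\,Z\big((\tau+i\gamma)/\eta\big)\quad(\eta>0),\qquad \lambda\mathsf Z=\zeta(\gamma-i\tau)\quad(\eta=0). \tag{13}
$$
The values for $\eta<0$ follow by conjugation under $(\tau,\eta)\mapsto(-\tau,-\eta)$.

For variable coefficients we take the nearby branch. There are two cases.

- In the *elliptic* case $\operatorname{Re}\mathsf m_0>0$, we have $\operatorname{Re}\mathsf m\ge c_0$ near $\xi_0$.
- In the *hyperbolic* case $\operatorname{Re}\mathsf m_0=0$, the symbol $\mathsf m$ is imaginary at $\gamma=0$. So $\gamma^{-1}\operatorname{Re}\lambda\mathsf m$ is a symbol of degree zero, within $C\epsilon$ of its positive planar value.

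Extend $\mathsf m$ by convex combination with $\mathsf m_0+\gamma/\lambda$. This preserves these properties and $|\mathsf m|\ge c_0$. The symbols $\mu_1=\lambda(\mathsf m+i\mathsf n)$ and $\mu_2=\lambda(\mathsf m-i\mathsf n)$ then satisfy $\operatorname{Re}\mu_j\ge c_0\gamma$.

The third row of (9) gives $z=T_{-i\mathsf k/\mathsf q}\pi+\Psi^{-1}(W,\mathcal F)$. Therefore $\alpha=\pi+T_{\mathsf Z}v$ and $\beta=\pi-T_{\mathsf Z}v$ satisfy
$$
(\partial_x+T_{\mu_1})\alpha=\Psi^0(W,\mathcal F),\qquad (\partial_x-T_{\mu_2})\beta=\Psi^0(W,\mathcal F). \tag{14}
$$
Pair the second equation with $\beta$ and use Gårding's inequality. This gives $|\beta|^2=O(\mathcal R)$, and so
$$
|\pi-\mathsf Z_0v|^2\le C\delta^2|W'|^2+O(\mathcal R). \tag{15}
$$

**Step 3: a singular side.** Now $\mathsf k_0\neq0$. Put $\partial=\Lambda^{-1}\partial_x$ and
$$
\Theta=\|W\|+(\delta\gamma)^{-1}\|\mathcal F-T_{\mathsf B}W\|,\qquad\text{so that}\quad\gamma\Theta^2\le2\gamma\|W\|^2+O(\mathcal R).
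$$
Applying $\Lambda^{-1}$ to (9) and freezing the symbols gives $\|\partial W'\|\le C\Theta$ and
$$
\|\partial\pi+\mathsf p_0v\|+\|\mathsf q_0\partial v+\mathsf b_0\pi\|+\|\mathsf q_0z+i\mathsf k_0\pi\|\le C\delta\Theta. \tag{16}
$$
Since $\kappa<\min(a,c)$, the number $\mathsf q_0$ cannot vanish together with $\mathsf p_0$ or $\mathsf b_0$. According as $\mathsf p_0$, $\mathsf b_0$ or $\mathsf q_0$ vanishes, (16) bounds $\partial\pi$, $\partial v$ or $\pi$ by $C\delta\Theta$. Using $|h|_{-1/2}^2\le2\|h\|\|\partial h\|$, we get in every case
$$
|v|_{-1/2}|\pi|_{-1/2}\le C\delta^{1/2}\Theta^2. \tag{17}
$$

Suppose now that exactly one of $\mathsf p_0,\mathsf q_0,\mathsf b_0$ vanishes. In the identity
$$\langle\partial\pi,v\rangle+\langle\pi,\partial v\rangle=-(\Lambda^{-1}\pi,v),$$
one term on the left has modulus at most $C\delta\Theta^2$. By (17), both have modulus at most $C\delta^{1/2}\Theta^2$. If $\mathsf p_0\ne0$, (16) then bounds $v$ and $\partial\pi$ by $C\delta^{1/4}\Theta$. Otherwise $\mathsf q_0\mathsf b_0\neq0$, and (16) bounds $\pi$ and $\partial v$ in the same way. Thus
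$$
\|v\|\|\partial v\|+\|\pi\|\|\partial\pi\|\le C\delta^{1/4}\Theta^2. \tag{18}
$$

Define
$$
(h_1,h_2,b_1,b_2)=\begin{cases}(\pi,\ v,\ -\mathsf p,\ -\mathsf q/\mathsf b)&\text{if }\mathsf p_0\mathsf q_0=0,\\ (v,\ \pi,\ -\mathsf b/\mathsf q,\ -1/\mathsf p)&\text{if }\mathsf b_0=0.\end{cases}
$$
Eliminating $z$ from (9) gives
$$
Nh_1=T_{\lambda b_1}h_2,\qquad \Lambda h_1=T_{b_2}Nh_2,
$$
up to errors of $L^2$ norm $O(\|W\|+\|\mathcal F\|)$. Here we used $\|NW'\|_{-1}=O(\|W\|+\|\mathcal F\|)$. It follows that
$$
\operatorname{Re}\langle Nh_1,h_1\rangle=\operatorname{Re}\langle T_{b_1}h_2,\Lambda h_1\rangle+O(\mathcal R)=\operatorname{Re}\langle T_{b_1\bar b_2}h_2,Nh_2\rangle+O(\mathcal R).
$$
We evaluate both ends, up to the errors in (11). The left side is $-\frac12|h_1|^2$. The real part of $b_1\bar b_2$ contributes a boundary term of size at most $C\delta|h_2|^2$, since its planar value at $\xi_0$ is zero. The imaginary part is $\gamma/\lambda$ times a degree zero symbol, so it contributes at most $C\gamma\|h_2\|\|\partial h_2\|$. By (18) and (12),
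$$
|h_1|^2\le C\delta^{1/4}|W'|^2+O(\mathcal R). \tag{19}
$$

**Step 4: frequencies other than roots.** Call $\xi_0$ a *root* if both sides are regular and the planar value of $\mathsf Z_++\mathsf Z_-$ is zero there. By (13) and (S1), roots correspond to the zeros in (S2). There are finitely many: either $\mathcal P\not\equiv0$, or $Z_+\equiv Z_-$ and there are none.

Suppose $\xi_0$ is not a root. We claim that $\gamma\|W\|^2=O(\mathcal R)$, with norms now over all $x$.

First suppose that both sides are regular, or that $s=\tau/\eta\in I$ at $\xi_0$. By (S3), at most one of $\mathsf p_0,\mathsf q_0,\mathsf b_0$ vanishes on each side. So (15) or (19) controls one linear form in the common trace $W'$ from each side:

- $\pi\mp\mathsf Z_{\pm,0}v$ on a regular side, where $\mathsf Z_{\pm,0}\ne0$;
- $\pi$ if $A_\pm=0$;
- $v$ if $B_\pm=0$.

The two forms are independent, by (S3) and because $\xi_0$ is not a root. For small $\delta$ we obtain $|W'|^2=O(\mathcal R)$, and (12) proves the claim.

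In the remaining case, some side is singular and $s\notin I$. By the definition of $I$, there are $s_\pm$ on the same side of $s$ with $|s_\pm-u_\pm|<\kappa_\pm$. In Step 1 use
$$
\mathsf x_\pm=\frac{\gamma-i(\tau-s_\pm\eta)}{|\tau-s_\pm\eta|}.
$$
Then $|\mathsf x_+-\mathsf x_-|\le C\gamma/\lambda$ on $\mathcal V_\delta$. The boundary terms in (12) have opposite signs on the two sides. Adding, and using (17),
$$
c_0\gamma\|W\|^2\le C\gamma|v|_{-1/2}|\pi|_{-1/2}+O(\mathcal R)\le C\delta^{1/2}\gamma\|W\|^2+O(\mathcal R).
$$
This proves the claim.

For large $\gamma$ the claim gives $\gamma\|W\|=O(\|\mathcal F\|)$. Since $\Lambda\mathbb L\Lambda^{-1}$ differs from $\mathbb L$ only in $\mathsf B$, we also have
$$
\gamma\|W\|_1=O(\|\mathcal F\|_1). \tag{20}
$$

**Step 5: roots.** Let $\xi_0$ be a root. Let $\omega$ be a fixed degree zero Fourier multiplier vanishing on $\mathcal V_{\delta/4}$. We prove
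$$
\gamma^2\|W\|+\gamma\|\omega W\|_1=O(\|\mathcal F\|_1). \tag{21}
$$
It suffices to prove this with $\mathcal G=\|\mathcal F\|_1+\|W\|$ on the right.

Since $\mathsf q$ and $\mathsf Z$ are elliptic,
$$
W=\Psi^0(\alpha,\beta)+\Psi^{-1}(W,\mathcal F). \tag{22}
$$
Insert this in (14). Let $T_b\alpha$ be the resulting $\alpha$-term on the right of the $\beta$-equation. Then $b,\partial_xb\in\Sigma^0$, because the principal coefficients have two $x$-derivatives. Put $\tilde\beta=\beta+T_{b/(2\lambda\mathsf m)}\alpha$. Since $\mu_1+\mu_2=2\lambda\mathsf m$, that term cancels:
$$
\begin{aligned}
(\partial_x-T_{\mu_2})\tilde\beta&=\Psi^0\tilde\beta+\Psi^{-1}(W,\mathcal F),\\
(\partial_x+T_{\mu_1})\alpha&=\Psi^0\alpha+r,\qquad r=\Psi^0\tilde\beta+\Psi^{-1}(W,\mathcal F).
\end{aligned}
$$
Gårding's inequality, applied to $\Lambda\tilde\beta$, gives
$$
|\tilde\beta|_1^2+\gamma\|\tilde\beta\|_1^2=O(\gamma^{-1}\mathcal G^2),\qquad \|r\|_1=O(\mathcal G). \tag{23}
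$$

At $x=0$ we have $\tilde\beta_\pm=\pi\mp T_{\mathsf Z_\pm}v+\Psi^{-1}W'$. With $\Delta=(\mathsf Z_++\mathsf Z_-)|_{x=0}$, it follows that
$$
|T_\Delta v|_1+|\pi-T_{\mathsf Z_+}v|_1=O(\gamma^{-1/2}\mathcal G+|W'|).
$$
Near the root and at $\gamma=0$, the symbols $\mathsf Z_\pm$ are both real or both imaginary. By (S2) and the Cauchy–Riemann equations, there is $\iota\in\{\pm1,\pm i\}$ such that $\operatorname{Re}(\iota\lambda\Delta)$ vanishes at $\gamma=0$ and has positive $\gamma$-derivative. Hence $\operatorname{Re}(\iota\lambda\Delta)\ge c_0\gamma$ near $\xi_0$, and Gårding's inequality gives $\gamma|v|=O(|T_\Delta v|_1)$.

Let $\omega_0$ be a degree zero multiplier equal to $0$ on $\mathcal V_{\delta/16}$ and to $1$ outside $\mathcal V_{\delta/8}$. For $\epsilon\ll\delta$, the symbol $\Delta$ is elliptic on $\mathcal V_{2\delta}\setminus\mathcal V_{\delta/16}$. We conclude that
$$
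\gamma|W'|+|\omega_0W'|_1+|\omega_0\alpha|_1=O(\gamma^{-1/2}\mathcal G). \tag{24}
$$
Now (12) yields $\gamma^2\|W\|=O(\mathcal G)$. By (22) and (23), it remains to show that $\gamma\|\omega\alpha\|_1=O(\mathcal G)$ on each side.

A solution of $(\partial_x+T_{\mu_1})h=\Psi^0h+f$ on an interval with left endpoint $x_0$ satisfies the energy estimate
$$
\sup_x|h(x)|_j^2+\gamma\|h\|_j^2=O\big(|h(x_0)|_j^2+\gamma^{-1}\|f\|_j^2\big). \tag{25}
$$

In the elliptic case, (25) also controls $\|h\|_{j+1/2}^2$, and its last term can be replaced by $\|f\|_{j-1/2}^2$. Taking $h=\alpha$ and $j=0$ gives $\|\alpha\|_{1/2}=O(\gamma^{-1/2}\mathcal G)$. Next take $h=\omega\alpha$ and $j=1$. The commutator has order zero, so (23) and (24) give the required bound.

In the hyperbolic case, define $\theta\in\Sigma^0$ for $0\le x\le2$ by transporting $\omega_0$ along the Hamiltonian flow of $\operatorname{Im}\mu_1$, with $x$ as time. Since $|\nabla_{t,y}\mu_1|\le C\epsilon\lambda$, we have $\theta=1$ outside $\mathcal V_{\delta/4}$ when $\epsilon\ll\delta$. The transport equation cancels the leading symbol of the commutator with $\partial_x+iT_{\operatorname{Im}\mu_1}$. Also $\operatorname{Re}\mu_1\in\gamma\Sigma^0$. Therefore
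$$
[\partial_x+T_{\mu_1}+\Psi^0,\ T_\theta]=\gamma\Psi^{-1}.
$$
So (25) applies to $T_\theta\alpha$ on $[0,2]$ with $j=1$ and $\|f\|_1=O(\mathcal G+\gamma\|W\|)=O(\mathcal G)$.

We have $\omega\alpha=\omega T_\theta\alpha+\Psi^{-1}\alpha$. Using also (25) for $\alpha$ with $j=0$, we get the required bound on $[0,2]$, together with $|\omega\alpha(2)|_1=O(\gamma^{-1/2}\mathcal G)$. For $x\ge2$, the multiplier $\omega$ commutes with $T_{\mu_1}$, and (25) applies directly to $\omega\alpha$. This proves (21).

**Step 6: gluing.** Choose disjoint cones $\mathcal V_\delta$ about the roots. Take $\omega=0$ on each $\mathcal V_{\delta/4}$ and $\omega=1$ outside the cones $\mathcal V_{\delta/3}$. By compactness there is a finite partition of unity $\chi_i(\xi)$, subordinate to cones from Steps 4 and 5, whose members are constant on each root cone $\mathcal V_{\delta/2}$. Then $[\mathbb L,\chi_i]=\Psi^0\omega+\Psi^{-1}$. Applying (20) or (21) to $\chi_iW$ and summing gives
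$$
\gamma^2\|W\|+\gamma\|\omega W\|_1=O\big(\|\mathbb LW\|_1+\|\omega W\|_1+\|W\|\big).
$$
For large $\gamma$ this is (10). None of the finitely many restrictions on $\epsilon$ involved $\mathsf B$. ∎

## 5. Linear solvability

**Lemma 5.** Increase $n_0$ if necessary. Let $L$ be as in Proposition 4, with $L=\bar L$ also for $t\ge2$. Let $f$ be supported in $0\le t\le2$, with all tangential derivatives in $L^2(\mathbb R^3)$. Then $Lw=f$ has a solution on $\mathbb R^3$ that vanishes for $t<0$. For even $m\ge0$,
$$
\|e^{-\gamma t}w\|_m\le C_m\big(\|e^{-\gamma t}f\|_{m+2}+[L]_{m+2}\|e^{-\gamma t}f\|_2\big), \tag{26}
$$
where $\gamma=\gamma_m$ and $C_m$ depend only on $m$ and $\bar U$.

*Proof. Existence.* Conjugation by $\Lambda^j$ changes only $\mathsf B$. So (10) gives
$$\|e^{-\gamma t}w\|_j\le C\|e^{-\gamma t}Lw\|_{j+2}$$
for every integer $j$ and all sufficiently large $\gamma$, depending on $j$ and $L$.

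The formal adjoint of $L$ for the pairing $\int(f_1\phi-f_2\pi+f_3\psi)$ is of type (8), with the same principal part. The reflection $(t,y,\psi,f_3)\mapsto-(t,y,\psi,f_3)$ preserves $\bar L$. Hence the adjoint satisfies the same estimates with weight $e^{\gamma t}$. The Hahn–Banach theorem gives a distributional solution $w_\gamma\in e^{\gamma t}L^2_xH^j$, for any large $j$. The first two rows show that $(\phi,\pi)\in e^{\gamma t}H^1(\mathbb R_x;H^{j-2})$. Thus (10) applies and $w_\gamma$ is unique.

*Causality.* We use a standard argument. For $\gamma\le\gamma'\le\gamma+1$ put $\chi=(1+e^{(\gamma'-\gamma)t})^{-1}$. Then $\chi(w_\gamma-w_{\gamma'})$ lies in $e^{\gamma t}L_x^2H^j$ and is annihilated by $\chi L\chi^{-1}$. This operator differs from $L$ by uniformly bounded lower order terms, so (10) gives $w_\gamma=w_{\gamma'}$ for large $\gamma$. The solution $w$ is thus independent of $\gamma$ and $j$. Letting $\gamma\to\infty$ shows that it vanishes for $t<0$.

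Cutting $w$ off to $t\ge2$ gives a solution of an equation for $\bar L$, with a tangentially smooth source of compact support in time. For $\bar L$ the threshold for $\gamma$ is independent of $j$. Therefore $w\in e^{\gamma t}L^2_xH^j$ for all $j$ and all $\gamma\geq\gamma(\bar U)$.

*Tame estimate.* For even $m$, $\Lambda^m$ is a differential operator. Apply it to the weighted form of (8) and use Leibniz's rule. The terms with exactly one derivative on a coefficient act on $\Lambda^mW$ as an operator of order zero in (9). We include them in $\mathsf B$, whose relevant seminorms are then bounded in terms of $m$ and $[L]_{n_0}$. The other terms contribute to the right side of (10) at most
$$
C_m\sum_{j=2}^{m+2}[L]_j\|W\|_{m+2-j}\le C_m'\big(\|W\|_m+[L]_{m+2}\|W\|\big),
$$
by interpolation. Absorb $\|W\|_m$ by taking $\gamma_m$ large, and bound $\|W\|$ by (10). This gives (26). ∎

We also need a causal estimate. Let $0<t_1\le1$. Let $w$ have finite $L^2_xH^5$ norm on $t<t_1$, with $(\phi,\pi)\in H^1_xH^3$, and vanish for $t<0$. Then
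$$
\|w\|_{L^2(t<t_1)}\le C\|Lw\|_{L^2_xH^2(t<t_1)}. \tag{27}
$$
To prove this for tangentially smooth $w$, extend $Lw$ boundedly past $t_1$ and solve by Lemma 5. The difference between this solution and an extension of $w$ has source supported in $t\ge t_1$. It vanishes for $t<t_1$, by (10) with $\gamma\to\infty$. Now use (26) with $m=0$. Tangential mollification extends (27) to the stated $w$, and to coefficients for which only $[L]_{n_0}$ is controlled.

We now work on $|x|\le1$, $t\le1$. Let $F_m$ be the space of functions that vanish for $t<0$ and are $C^2$ in $x$, on each of $[-1,0]$ and $[0,1]$, with values in $H^m((-\infty,1)\times\mathbb R)$. Let $E_m$ consist of the triples in $F_m$ whose first two components are continuous across $x=0$ and have $x$-derivatives in $F_m$.

**Lemma 6.** There is an absolute integer $d$ such that, if $[L]_d$ is small, every $f\in F_\infty$ has a preimage $w\in E_\infty$ under $L$ satisfying
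$$
\|w\|_{E_m}\le C_m\big(\|f\|_{F_{m+d}}+[L]_{m+d}\|f\|_{F_d}\big)\qquad(m\ge0).
$$

*Proof.* Extend $f$ and the coefficients of $L-\bar L$ by fixed extension operators, with support in $|x|<2$, $t<2$. Apply Lemma 5 and restrict. The first two rows bound $\partial_x(\phi,\pi)$ in $L^2_xH^m$, hence $(\phi,\pi)$ in $C_xH^m$.

For each $x$, the third row is a scalar second order equation for $\psi$ in $(t,y)$, with zero past. It is strictly hyperbolic because $\kappa>0$. The standard tame energy estimate bounds $\psi$ in $C_xH^m$ on each side. The first two rows then bound $(\phi,\pi)$ in $C^1_xH^m$.

Differentiate the equations in $x$ and repeat this twice. Each step is tame and loses a fixed number of tangential derivatives. ∎

## 6. The nonlinear problem

### 6.1 The iteration

Let $X^a$ be given on $|x|\le1$, $t\le1$, with its first two components continuous across $x=0$. Assume for now that $X^a-\bar X$ has bounded tangential derivatives of all orders, and that $S_0-S_\pm$ has bounded $Y$-derivatives of all orders. Assume the same for the finitely many $x$-derivatives used below. Suppose both are small in a fixed, sufficiently high $C^n$ norm. Put
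$$
\mathcal M(V)=\mathcal E(X^a+V)-\mathcal E(X^a).
$$
Enlarge $d$. For $V,h$ in a small ball of $E_{2d}$, the Moser inequalities give
$$
\begin{gathered}
\|\mathcal M(V)\|_{F_m}\le C_m\|V\|_{E_{m+d}},\qquad \|\mathcal M'(V)h\|_{F_d}\le C\|h\|_{E_{2d}},\\
\|\mathcal M(V+h)-\mathcal M(V)-\mathcal M'(V)h\|_{F_d}\le C\|h\|_{E_{2d}}^2 .
\end{gathered}
$$
By (8) and Lemma 6, $\mathcal M'(V)$ has a right inverse $R(V)$ with
$$
\|R(V)f\|_{E_m}\le C_m\big(\|f\|_{F_{m+d}}+\|V\|_{E_{m+2d}}\|f\|_{F_d}\big).
$$
Each constant involves only finitely many derivatives of $X^a-\bar X$ and $S_0$.

**Lemma 7.** If $f\in F_\infty$ and $\|f\|_{F_{23d}}$ is small, then $\mathcal M(V)=f$ has a solution with $\|V\|_{E_k}\le C_k\|f\|_{F_{2k+23d}}$ for all $k$.

*Proof.* We follow the scheme of Saint Raymond [12]. Take a Schwartz kernel in $(t,y)$, supported in $t\ge0$, with integral one and all higher moments zero. Let $\mathcal J_\theta$ be convolution with this kernel at scale $1/\theta$. It acts on $E_m$, and for $m\ge j$,
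$$
\|\mathcal J_\theta\|_{E_j\to E_m}\le C\theta^{m-j},\qquad \|1-\mathcal J_\theta\|_{E_m\to E_j}\le C\theta^{j-m}.
$$
Set $\theta_{n+1}=\theta_n^{3/2}$, $V_0=0$, and
$$
f_n=f-\mathcal M(V_n),\qquad h_n=R(V_n)f_n,\qquad V_{n+1}=V_n+\mathcal J_{\theta_n}h_n .
$$
Assume $\mu:=\theta_0^{10d}\|f\|_{F_{23d}}\le1$. We show by induction that $\|f_n\|_{F_d}\le\mu\theta_n^{-10d}$, provided $\theta_0$ is large.

Suppose this holds up to $n$. Then $\|h_n\|_{E_0}\le C\mu\theta_n^{-10d}$ and $\|\mathcal J_{\theta_n}h_n\|_{E_{2d}}\le C\mu\theta_n^{-8d}$, so the iterates stay in the small ball. The numbers $N_n=\|f\|_{F_{m+d}}+\|V_n\|_{E_{m+2d}}$ satisfy $\|h_n\|_{E_m}\le C_mN_n$ and $N_{n+1}\le C_m\theta_n^{2d}N_n$. Since $\prod_{j<n}\theta_j\le\theta_n^2$,
$$
\|h_n\|_{E_m}\le C_m^{n+1}\theta_n^{4d}\|f\|_{F_{m+d}}. \tag{28}
$$
Taylor's formula and (28) with $m=22d$ give
$$
\|f_{n+1}\|_{F_d}\le C\theta_n^{-20d}\|h_n\|_{E_{22d}}+C\mu^2\theta_n^{-16d}\le C^{n+2}\mu\theta_n^{-16d}\le\mu\theta_{n+1}^{-10d}.
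$$
This closes the induction.

Interpolating between $E_0$ and (28) with $m=2k$ gives $\|h_n\|_{E_k}\le C_k^{n+1}\theta_n^{-3d}\|f\|_{F_{2k+23d}}$. This is summable for every $k$. ∎

Further regularity in $x$ follows from the equation. Suppose $V\in C^j_xH^\infty$ on one side. The first two rows give one more $x$-derivative of the first two components. Differentiate the third row once in $x$. The result is a linear strictly hyperbolic equation in $(t,y)$ for $\partial_xV_3$, with zero past, whose coefficients and source are $C^j$ in $x$. Hence $V\in C_x^{j+1}H^\infty$.

For $f$ supported in $|y|\le2$, the corresponding energy estimates give
$$
\|V\|_{C^{k+2}}\le C\|f\|_{C^{\ell'}}, \tag{29}
$$
for some $\ell'=\ell'(k)$. The constant depends on the $C^{\ell'}$ norms of $X^a-\bar X$, $S_0$ and $f$. The smallness required of these three functions is in a fixed norm, independent of $k$.

Consequently, a $C^{k+1}$ solution with the same bound exists when these functions are only $C^{\ell'}$. Indeed, mollify them in $(t,y)$ or in $Y$, keeping $f$ supported in $t\geq0$, and apply the Arzelà–Ascoli theorem.

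### 6.2 Local existence and uniqueness

Let $B_R$ be the disc of radius $R$ about the origin. Let $\mathsf d_j$ be the $C^j$ norm of $(U_0-\bar U,\varphi_0)$ in $B_R$.

**Proposition 8.** For each $\bar U\in\mathcal S$ there are $R,r,\epsilon>0$ such that:

(a) Admissible $C^{\ell(k)}$ data in $B_R$ with $\mathsf d_{\ell(k_0)}\le\epsilon$ have a solution on $[0,1]\times B_{1/2}$. It satisfies $\|(U-\bar U,\varphi)\|_{C^j}\le C\mathsf d_{\ell(j)}$ for $k_0\le j\le k$, where $C$ depends on $\bar U$, $j$ and an upper bound for $\mathsf d_{\ell(j)}$.

(b) Two solutions on $[0,1]\times B_R$ with the same data, both within $\epsilon$ of $\bar U$ in $C^{k_0}$, coincide on $[0,r]\times B_r$.

*Proof.* (a) Extend each $U_0^\pm-\bar U^\pm$ to a compactly supported function on the plane. The evolution equations in (1) are symmetrizable hyperbolic. Classical theory [10] gives two solutions for $|t|\le2$, whose distances to $\bar U^\pm$ in Sobolev norms are bounded linearly by those of the data.

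Restrict each solution to the particles coming from its own side. For $R$ large, Section 3 gives solutions $X^\pm$ of (7) on $\{0\le\pm x\le1,\ |y|\le3,\ |t|\le2\}$. By admissibility, the jump
$$
\mathbf j(t,y)=(\Phi^+-\Phi^-,\ q^+-q^-,\ 0)|_{x=0}
$$
vanishes at $t=0$ to order $\ell(k)$ minus an absolute constant.

Put $X^a=X^+-\mathbf j$ for $x>0$ and $X^a=X^-$ for $x<0$. Cut off $X^a-\bar X$ outside $\{|y|\le2,\ |t|\le1\}$, and extend $S_0-S_\pm$ beyond the labels in use. Take $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and set
$$
f=-\chi(y)\mathbf 1_{t>0}\,\mathcal E(X^a).
$$
If $\ell(k)$ is large enough, then $f\in C^{\ell'}$. The norms of $f$, $X^a-\bar X$ and $S_0-S_\pm$ are bounded by constants times those of the data, with a fixed loss of derivatives.

Solve $\mathcal M(V)=f$. Then $X^a+V$ solves (7) for $t\ge0$, $|y|\le1$, with the required data and transmission conditions. Returning to Eulerian variables and using (29) proves (a).

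(b) Write both solutions in flux coordinates, as $X_1,X_2$ on $[0,1]\times[-1,1]^2$. They have the same $S_0$ and the same time derivatives at $t=0$. Extend $V=X_2-X_1$ by zero to $t<0$. The normal derivatives in (7) have constant coefficients. So $\mathcal E'(X_1)V=\mathcal Q$, where $\mathcal Q$ is quadratic in the tangential derivatives of $V$ of order at most two.

Use $t+\delta(x^2+y^2)$ as a new time variable, with $\delta$ small and fixed. This preserves type (8). For new times below $t_1=\delta/4$, the function $V$ is supported in $x^2+y^2\le1/4$. After extending and cutting off the coefficients we have $[L]_{n_0}\le C(\epsilon+\delta)$, provided $k_0$ is large. So (27) applies.

On $t<t_1$, for each $x$,
$$
\|\mathcal Q\|_{H^2}\le C\|V\|_{H^4}^2\le C\|V\|_{L^2}\|V\|_{H^8}\le C\epsilon\|V\|_{L^2}.
$$
Thus (27) gives $\|V\|_{L^2}\le C\epsilon\|V\|_{L^2}$, and $V=0$ there for small $\epsilon$. ∎

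### 6.3 Proof of Theorem 1 and of stability in Theorem 2

Cover $\mathcal K$ by finitely many balls with centres $\bar U_i\in\mathcal K$ and radii $\epsilon(\bar U_i)/4$. Let $\mathcal N$ be their union.

The problem is invariant under Euclidean motions, Galilean transformations and dilations of space-time. At an interface point, pass to the frame of the frozen sheet and magnify. A magnification depending only on $\mathcal K$ and the $C_b^{\ell(k_0)}$ norm makes Proposition 8(a) applicable with some $\bar U_i$. We obtain solutions in cylinders of uniform size about all interface points, with uniform $C^{k_0}$ and $C^k$ bounds. Away from the interface, classical theory gives local solutions with the same properties. Choose a family of these cylinders with bounded overlap, such that the half-size base discs cover the plane.

On overlaps of the half-size discs, the local solutions agree for a uniform time. Near the interface this follows from Proposition 8(b), after a further magnification determined by the $C^{k_0}$ bounds. Elsewhere it follows from classical local uniqueness. They therefore patch to a $C_b^k$ solution on $[0,T]$, with $T$ independent of $k$.

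Decrease $T$ so that the interface remains a graph, and each frozen sheet stays within $\epsilon(\bar U_i)/2$ of some $\bar U_i$. If another $C_b^{k_0}$ solution agrees with ours up to a time less than $T$, the same local uniqueness argument shows that they agree slightly longer. This proves (a).

In (b), the data are close to $\bar U$ outside a compact set. There we use $\bar U$ itself as the reference state, without rotation or Galilean change. Square the local bounds and sum them. By Sobolev embedding and bounded overlap, the sum is at most a constant times the squared $H^{\ell(k)+2}$ norm of the initial perturbation. This proves (b).

Finally, for data uniformly close to $\bar U\in\mathcal S$, use $\bar U$ as the reference state in every cylinder. The supremum of the local bounds gives nonlinear stability. ∎

## 7. Necessity of (S1)

Suppose $F(s)=0$ with $\operatorname{Im}s>0$. By (13), for each $\eta\geq1$ the equation $\bar Lw=0$ has an exponentially growing mode satisfying the transmission conditions. The reflection used in Lemma 5 turns it into a decaying solution $w^*$ with
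$$
\phi^*=e^{-i\eta(y-st)-\eta m_\pm|x|},\qquad \operatorname{Re}m_\pm>0,\qquad |\psi^*|+\eta^{-1}|\pi^*|\le C|\phi^*| ,
$$
where $m_\pm$ do not depend on $\eta$. Choose a real $h\in C_c^\infty(0,\infty)$ with $\int h(x)e^{-m_+x}dx\ne0$.

Assume that $\bar U$ is nonlinearly stable. Perturb only its initial velocity, by $\varepsilon\,(h(\eta x_1)\cos\eta x_2,\,0)$. These data are admissible, since they equal $\bar U$ near the interface.

In flux coordinates, $(X^\varepsilon-\bar X)/\varepsilon$ is bounded in $C_b^3$ by $C\eta^\ell$ for small $\varepsilon$. As $\varepsilon\to0$, a subsequence converges locally in $C^2$. The limit gives a solution of $\bar Lw=0$ on $[0,T]$ satisfying the transmission conditions, with $\|w\|_{C_b^2}\le C\eta^\ell$. At $t=0$,
$$
\phi=\psi=\psi_t=0,\qquad \phi_t=h(\eta x)\cos\eta y .
$$

Green's identity for $\bar L$ reads
$$
\partial_t\big\{\rho(\phi^*D\phi-\phi D\phi^*+\psi^*D\psi-\psi D\psi^*)\big\}+\partial_x(\pi\phi^*-\phi\pi^*)+\partial_yG=0,
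$$
where $G$ is bounded in $y$ and decays exponentially in $|x|$. The normal flux is continuous across $x=0$. Integrate in $x$ and $t$, and average over longer and longer intervals in $y$. The contribution from $t=0$ is explicit, and that from $t=T$ is exponentially small:
$$
\frac{\rho_+}{2\eta}\Big|\int_0^\infty h(x)e^{-m_+x}dx\Big|\le C\eta^{\ell+1}e^{-\eta T\operatorname{Im}s}.
$$
This fails for large $\eta$. The proof of Theorem 2 is complete. ∎
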